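\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf On global existence for quasilinear waves and compressible flows with space-dependent critical damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
Quasilinear wave equations without the null condition and the isentropic compressible Euler equations are studied in the presence of a damping whose coefficient $a(|x|)$ may decay at infinity. In three dimensions, under regularity and monotonicity assumptions on $a$, small smooth compactly supported data generate global smooth solutions if and only if
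\[
\int_1^\infty \frac1r\exp\Big(-\frac12\int_0^r a(s)\,ds\Big)\,dr<\infty .
\]
The flow may have vorticity. Thus the scale-critical damping $V_0/\lr{x}$ prevents breakdown for every $V_0>0$, and the actual threshold lies at $2/(|x|\log|x|)$. In two dimensions the threshold for $V_0/\lr{x}$ is $V_0=1$. Global existence follows from a weighted energy estimate with no loss in the weight. Blowup is proved by a test function method.}
\end{quote}

\section{Introduction}
This paper concerns two Cauchy problems in $\R^N$ $(N=2,3)$. The first is the quasilinear wave equation
\begin{equation}\label{Q}
\begin{cases}
\pa_t^2w-\Delta w+a(x)\pa_tw=\displaystyle\sum_{j,k=0}^N h_{jk}(\pa w)\,\pa_j\pa_kw&\text{in }\R^N\times(0,T),\\
(w,\pa_tw)(0)=(w_0,w_1),
\end{cases}
\end{equation}
where $\pa_0=\pa_t$, $\pa w=(\pa_tw,\nabla w)$, and $h_{jk}=h_{kj}$ are smooth functions with $h_{jk}(0)=0$. The second is the compressible Euler system with friction
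\begin{equation}\label{E}
\begin{cases}
\pa_t\rho+\dv(\rho u)=0&\text{in }\R^N\times(0,T),\\
\pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)+a(x)\rho u=0&\text{in }\R^N\times(0,T),\\
(\rho,u)(0)=(\rho_0,u_0),
\end{cases}
\end{equation}
where $P(\rho)=\rho^\gamma/\gamma$ and $\gamma>1$, near the rest state $(\rho,u)=(1,0)$. We write $\lr{x}=\sqrt{1+|x|^2}$ and assume throughout that $a\in C^\infty(\R^N)$ is radially symmetric and
\begin{equation}\label{A}
0<a(x)\le C,\qquad |\pa_x^\mu a(x)|\le C_\mu\frac{a(x)}{\lr{x}}\quad(|\mu|\ge1).
\end{equation}
We also write $a=a(r)$ with $r=|x|$, and $A(r)=\int_0^ra(s)\,ds$. The model is the scale-critical coefficient $V_0/\lr{x}$. We ask how much damping is needed to keep all small solutions smooth for all time.

If $a=0$, then arbitrarily small smooth solutions can break down. This was shown by John \cite{John} for \eqref{Q}, and by Sideris \cite{Sid} and Rammaha \cite{Ram} for \eqref{E}. If $a$ is a positive constant, then small solutions of \eqref{E} are global (Wang--Yang \cite{WY}, Sideris--Thomases--Wang \cite{STW}). For the time-dependent coefficient $V_0/(1+t)$, Hou--Witt--Yin \cite{HWY} and Hou--Yin \cite{HY} found the threshold $V_0=3-N$. Their existence results for this coefficient concern irrotational flows.

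For space-dependent critical damping, the theory has concentrated on linear and semilinear equations. Ikehata--Todorova--Yordanov \cite{ITY} proved energy decay estimates whose rate depends on $V_0$. For the equation
\[
\pa_t^2w-\Delta w+\frac{V_0}{|x|}\pa_tw=|w|^p,
\]
Ikeda--Sobajima \cite{IkSo} proved blowup up to the Strauss exponent of dimension $N+V_0$ when $V_0<\frac{(N-1)^2}{N+1}$. Sobajima \cite{Sob} obtained global existence in exterior domains for $N\ge3$, $V_0>N-2$ and $1+\frac{4}{N-2+\min\{N,V_0\}}<p<\frac N{N-2}$ by weighted energy estimates. Recently Adamson--Metcalfe--Wang \cite{AMW} reached the shifted Strauss exponent for the coefficient $V_0/(1+|x|)$ when $N=3$ and $V_0\le\frac17$.

For \eqref{E} with a decaying space-dependent coefficient, blowup results in one dimension are due to Sugiyama \cite{Sug} and Geng--Lai--Yuen--Zhou \cite{GLYZ}. We are not aware of an earlier global existence result in higher dimensions. One difficulty is that such a damping creates vorticity: the equation for $\operatorname{curl}u$ contains the source $-\nabla a\times u$, so the problem cannot be reduced to potential flow. The purpose of this paper is to find the exact threshold for \eqref{Q} and \eqref{E}.

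To treat the two problems together, we put
\[
U=(\sigma,m)=
\begin{cases}
(-\nabla w,\pa_tw)&\text{for \eqref{Q}},\\
(\rho-1,\rho u)&\text{for \eqref{E}}.
\end{cases}
\]
By the data we mean $(w_0,w_1)$ or $(\rho_0-1,u_0)$. A solution is called classical if $U$ is of class $C^1$ (and $\rho>0$).

\begin{definition}
The problem \eqref{Q} or \eqref{E} has the \emph{small data global existence property} if for every $R_0\ge1$ there exists $\ep_0>0$ such that all smooth data supported in $\overline{B(0,R_0)}$ with $\|U(0)\|_{H^9}\le\ep_0$ generate a global-in-time smooth solution.
\end{definition}

The following facts are standard. See Kato \cite{Kato} and Majda \cite{Majda} for local existence and continuation, and \cite{John,Sid,STW} for finite propagation. The damping is a lower order term in these arguments.

\begin{proposition}\label{prop:local}
Let the data be smooth and supported in $\overline{B(0,R_0)}$. Every classical solution satisfies $U(x,t)=0$ for $|x|\ge R_0+t$. Moreover, there exists $\delta_*>0$ such that, if $\|U(0)\|_{H^9}<\delta_*$, then a unique smooth solution exists locally in time and can be continued as long as $\|U(t)\|_{H^9}\le\delta_*$.
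\end{proposition}

Our main result is a necessary and sufficient condition in three dimensions.

\begin{theorem}\label{thm:3}
Let $N=3$. Assume \eqref{A} and that $ra(r)$ is monotone for large $r$. Then the following assertions are equivalent:
\begin{itemize}
\item[\bf (i)] $\displaystyle\int_1^\infty r^{-1}e^{-A(r)/2}\,dr<\infty$.
\item[\bf (ii)] The Euler system \eqref{E} has the small data global existence property.
\item[\bf (iii)] The wave equation \eqref{Q} has the small data global existence property for every choice of $(h_{jk})$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:2}
Let $N=2$. Assume \eqref{A}, $\liminf_{r\to\infty}ra(r)>1$ and $\int_1^\infty a(r)r^{-1}\,dr<\infty$. Then \eqref{E} and every equation \eqref{Q} have the small data global existence property.
\end{theorem}

\begin{remark}
No condition is imposed on the symmetry or the vorticity of the data. The proof also shows that $\|U(t)\|_{H^9}^2\le Ce^{-A(t)}\|U(0)\|_{H^9}^2$ if $N=3$ and $ra(r)\to0$, and that $\|U(t)\|_{H^9}^2\le C(1+t)^{-1}\|U(0)\|_{H^9}^2$ if $N=2$.
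\end{remark}

The necessity of {\bf (i)} in Theorem \ref{thm:3} is contained in the next statement.

\begin{proposition}\label{prop:blowup}
Let $N=2,3$. Assume \eqref{A}, that $ra(r)$ is bounded, and that
\begin{equation}\label{div}
\int_1^\infty r^{-\frac{N-1}2}e^{-A(r)/2}\,dr=\infty .
\end{equation}
Let the data be smooth and compactly supported. Then there is no global classical solution in either of the following cases:
\begin{itemize}
\item[\bf (a)] the system \eqref{E} with $\rho_0\ge1$, $\rho_0\not\equiv1$ and $x\cdot u_0\ge0$;
\item[\bf (b)] the equation \eqref{Q} with right-hand side $\pa_t|\pa w|^2$, where $w_0=0$, $0\le w_1\le\frac14$ and $w_1\not\equiv0$.
\end{itemize}
\end{proposition}

Evaluating the integrals, we obtain a complete answer for the usual families of coefficients.

\begin{corollary}
Let $V_0>0$ and $\lambda>0$.
\begin{itemize}
\item[\bf (a)] If $N=2,3$ and $a=V_0\lr{x}^{-\lambda}$, then \eqref{E} has the small data global existence property if and only if either $\lambda<1$, or $\lambda=1$ and $V_0>3-N$.
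\item[\bf (b)] If $N=3$ and $a=V_0/\big(\lr{x}\log(1+\lr{x})\big)$, then \eqref{E} has this property if and only if $V_0>2$.
\end{itemize}
The same conditions are necessary and sufficient for all equations \eqref{Q} to have the property.
\end{corollary}

\begin{remark}
For $N=2$ we do not prove global existence in the borderline case $ra(r)\to1$ when the integral in \eqref{div} converges. Exterior domains, non-radial coefficients and non-isentropic flows are not treated.
\end{remark}

Let us describe the idea of the proof. Heuristically, an outgoing wave has amplitude $r^{-(N-1)/2}e^{-A(r)/2}$, and it does not break if this amplitude is integrable. To reach this criterion, the energy has to be estimated with a weight $W\simeq e^{A(t)}$ without any loss. The damping acts on $m$ only, so we must show that $\sigma$ carries at most half of the energy on average. For this we use the time primitive of $m$ as a multiplier, as in the modified Morawetz method of Ikehata--Matsuyama \cite{IM}, which also underlies \cite{Sob}. Our main observation is that all remainder terms have a good sign when $W$ depends only on time and $W'$ is convex and nonincreasing. This needs no information on the vorticity. In three dimensions we construct such a weight by averaging $e^{A}$ over dilations.

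That estimate loses one derivative in the nonlinear term. We recover the derivative by a cross term of Shizuta--Kawashima type \cite{SK}, playing the role of the auxiliary functional in \cite{Sob}. The quadratic terms are estimated with translations, rotations and weighted space-time $L^2$ norms, following Keel--Smith--Sogge \cite{KSS}. The blowup proof adapts the exponential test functions of Yordanov--Zhang \cite{YZ}, which were applied to the Euler equations in \cite{LS,GLYZ}.

Section \ref{sec:pre} contains a common first order form of the equations, the functional inequalities and the weight functions. The weighted energy estimates are proved in Section \ref{sec:en} and yield global existence in Section \ref{sec:ge}. Section \ref{sec:bu} deals with blowup.

\section{Preliminaries}\label{sec:pre}
We denote the norm of $L^2(\R^N)$ by $\|\cdot\|$. Constants may depend on $a$, $R_0$ and the equation, but not on the length of the time interval.

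\subsection{First order form of the equations}
Put $(L,L')=(\nabla,\dv)$ for \eqref{Q} and $(L,L')=(\dv,\nabla)$ for \eqref{E}. The formal adjoint of $L$ is $-L'$. For small $|U|$ both problems take the form
\begin{equation}\label{sys}
\begin{cases}
\pa_t\sigma+Lm=0,\\
\pa_tm+L'\sigma+am=g,
\end{cases}
\qquad g=\sum_{j=1}^NG_j(U)\pa_jU+aG_0(U)m,
\end{equation}
where $G_0,\dots,G_N$ are smooth matrices vanishing at $U=0$. For \eqref{Q} this follows after division by $1-h_{00}$.

Write the first order part of \eqref{sys}, including the terms $G_j(U)\pa_jU$, as $\pa_tU+\sum_jA_j(U)\pa_jU$. There is a smooth symmetric matrix $S(U)$ with $S(0)=I$ such that every $SA_j$ is symmetric. For \eqref{Q} it is the block diagonal matrix with blocks $\big((\delta_{jk}+h_{jk})/(1-h_{00})\big)_{1\le j,k\le N}$ and $1$. For \eqref{E} it is the Hessian in $(\rho,m)$ of the energy $\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma(\gamma-1)}$.

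Let $(s,v)$ be smooth, compactly supported and of the same shape as $(\sigma,m)$. In the case \eqref{Q}, assume that $s$ is a gradient. Then
\begin{equation}\label{ell}
\|Lv\|\le\|\nabla v\|,\qquad \|L's\|=\|\nabla s\|,\qquad
\|\lr{x}^{-\frac{N-1}4}\nabla s\|\le C\|\lr{x}^{-\frac{N-1}4}L's\| .
\end{equation}
The first two relations follow from the Plancherel theorem. The third is trivial for \eqref{E}. For \eqref{Q} it is the boundedness of the Riesz transforms with respect to the $A_2$ weight $\lr{x}^{-(N-1)/2}$ (see Stein \cite[Chapter V]{Stein}).

\subsection{Vector fields and functional inequalities}
Let $\Omega_{ij}$ act on scalar functions as $x_i\pa_j-x_j\pa_i$, and on vector fields by
\[
\Omega_{ij}v=(x_i\pa_j-x_j\pa_i)v+v_je_i-v_ie_j .
\]
These operators commute with $\nabla$, $\dv$ and multiplication by radial functions. Below, $\pa^\mu$ is a spatial derivative and $\Omega^\nu$ is a product of $|\nu|$ rotations. We set
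\[
|f|_n=\sum_{|\mu|+|\nu|\le n}|\pa^\mu\Omega^\nu f|,\qquad
|\nabla f|_n=\sum_{|\mu|+|\nu|\le n}|\nabla\pa^\mu\Omega^\nu f| .
\]
By the commutation relations, any product of $n$ derivatives and rotations applied to $f$ is bounded by $C|f|_n$. If the product contains a derivative, it is bounded by $C|\nabla f|_{n-1}$.

We use the weighted Sobolev inequality of Klainerman \cite{Kl} (see also \cite{KSS}):
\begin{equation}\label{sob}
\lr{x}^{\frac{N-1}2}|f(x)|\le C\big\||f|_3\big\| .
\end{equation}
The quantities on which the dissipation will act are $m$ and $\nabla U$. Accordingly we put
\[
|U|_n^\sharp=|m|_n+|\nabla U|_n,\qquad Q=|U|_5|U|_8^\sharp+|U|_8|U|_5^\sharp .
\]

\begin{lemma}\label{lem:Q}
Let $|U|_5$ be sufficiently small and $|\mu|+|\nu|\le8$. Then for $1\le i\le N$,
\begin{equation}\label{Q1}
|\pa^\mu\Omega^\nu g|+\Big|\pa_i\pa^\mu\Omega^\nu g-\sum_{j=1}^NG_j(U)\pa_j\pa_i\pa^\mu\Omega^\nu U\Big|\le CQ .
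\end{equation}
Moreover,
\begin{equation}\label{Q2}
\big\|\lr{x}^{\frac{N-1}4}Q\big\|\le C\big\||U|_8\big\|\,\big\|\lr{x}^{-\frac{N-1}4}|U|_8^\sharp\big\| .
\end{equation}
\end{lemma}
\begin{proof}
The derivatives of $a$ are bounded and $G_j(0)=0$. Hence the left-hand side of \eqref{Q1} is bounded by a sum of products of at least two factors, each obtained by applying derivatives and rotations to $U$. The total order is at most $10$. No factor has order $10$, and a factor of order $9$ contains a derivative.

Call a factor good if it contains a derivative or comes from $m$. Every product has a good factor, and all factors except one of highest order have order at most $5$. If that highest factor is good, the product is bounded by $C|U|_5|U|_8^\sharp$. Otherwise it is bounded by $C|U|_8|U|_5^\sharp$. This proves \eqref{Q1}.

By \eqref{sob},
\[
\lr{x}^{\frac{N-1}2}|U|_5\le C\big\||U|_8\big\|,\qquad
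\lr{x}^{\frac{N-1}4}|U|_5^\sharp\le C\big\|\lr{x}^{-\frac{N-1}4}|U|_8^\sharp\big\| .
\]
These two bounds give \eqref{Q2}.
\end{proof}

\subsection{Weight functions}
Let $\tau=T_0+t$. To a positive function $W=W(\tau)$ we associate
\[
\alpha=\frac{W'}W,\qquad b=\frac{1}{\tau^{\frac{N-1}2}W^{\frac12}},\qquad
k=\frac{W^{\frac12}}{\lr{x}^{\frac{N-1}2}},\qquad B=W(a-\alpha+b).
\]

\begin{lemma}\label{lem:W}
Assume the hypotheses of Theorem \ref{thm:3} together with {\bf (i)} of that theorem, or the hypotheses of Theorem \ref{thm:2}. Then there exist $T_0\ge R_0$ and $W\in C^3([T_0,\infty))$ such that the following hold for $\tau\ge T_0$ and $|x|\le\tau$:
\begin{itemize}
\item[\bf (W1)] $W\ge\frac12$, $W'>0$, $W''\le0\le W'''$ and $\tau W'+\tau^2|W''|\le CW$.
\item[\bf (W2)] $\alpha\le a$, $\tau\alpha\le C\lr{x}a$ and $k+Wa/\lr{x}\le CB$.
\item[\bf (W3)] If $N=3$, then $b\in L^1(T_0,\infty)$. If $N=2$, then $W=\tau$ and $b\le C(a-\alpha)$.
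\item[\bf (W4)] $Wb\le Ck$, $k\le CW$, $W'/a\le C\lr{x}^{N-1}Wbk$ and $(|W''|+aW')^2\le CkB$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf Step 1 ($N=2$).} Take $W=\tau$, so that $\alpha=b=1/\tau$. If $T_0$ is large, then $a\ge(1+\delta)/\tau$ on $|x|\le\tau$ for some $\delta>0$. Hence $a-\alpha\ge ca$ there. Since also $\lr{x}a\ge c$ and $k\le C\tau/\lr{x}$, we get {\bf (W1)}--{\bf (W3)}.

{\bf Step 2 ($N=3$).} There exist $r_0\ge1$ and a continuous nonincreasing function $\ell$ on $[r_0,\infty)$ with $0<\ell(r)\le\min\{\frac12,ra(r)\}$ such that
\[
W_0(r)=\exp\int_{r_0}^r\frac{\ell(s)}s\,ds
\qquad\text{satisfies}\qquad
\Lambda=\int_{r_0}^\infty\frac{dr}{rW_0(r)^{1/2}}<\infty .
\]
Indeed, take $\ell=ra(r)$ if $ra(r)\to0$, and a small constant otherwise. For $\lambda\ge1$ we have $W_0(r)\le W_0(\lambda r)\le\lambda^{\ell(r)}W_0(r)$. Therefore
\begin{equation}\label{key}
\Lambda\ge W_0(r)^{-1/2}\int_1^\infty\lambda^{-1-\ell(r)/2}\,d\lambda=\frac{2}{\ell(r)W_0(r)^{1/2}}\qquad(r\ge r_0).
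\end{equation}
Define
\[
W(\tau)=\int_1^\infty W_0(\lambda\tau)\frac{\lambda-1}{\lambda^3}\,d\lambda .
\]
Then $\frac12W_0\le W\le CW_0$, which gives {\bf (W3)}. Differentiating, we find
\[
W'(\tau)=\frac1\tau\int_1^\infty\ell(\lambda\tau)W_0(\lambda\tau)\frac{\lambda-1}{\lambda^3}\,d\lambda
=\int_\tau^\infty W_0'(r)\frac{r-\tau}{r^2}\,dr .
\]
The first expression shows $0<\tau\alpha\le\ell(\tau)$. The second shows $W''=-\int_\tau^\infty r^{-2}W_0'\,dr$ and $W'''=\tau^{-2}W_0'(\tau)$. Thus {\bf (W1)} holds.

For $r_0\le|x|\le\tau$, the monotonicity of $\ell$ and \eqref{key} imply
\[
a(x)\ge\frac{\ell(|x|)}{|x|}\ge\frac{\tau\alpha}{|x|},\qquad
\frac kW\le\frac{C}{|x|W_0(|x|)^{1/2}}\le Ca(x).
\]
On $|x|\le r_0$ the function $a$ has a positive lower bound. Hence, if $T_0$ is large, we have $\alpha\le a$, $\tau\alpha\le C\lr{x}a$ and $k\le CWa$ on $|x|\le\tau$, and $2\alpha\le a$ on $|x|\le\tau/2$. The last inequality of {\bf (W2)} follows for $|x|\le\tau/2$. For $\tau/2\le|x|\le\tau$ it follows from
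\[
k\le CWb,\qquad \frac{a}{\lr{x}}\le a-\alpha+C\tau^{-2},\qquad \tau^{-2}\le Cb,
\]
where the last bound holds because $W\le C\tau$.

{\bf Step 3 (proof of (W4)).} The first two inequalities follow from $\lr{x}\le C\tau$ and $W\ge\frac12$. By {\bf (W2)} and $N\le3$,
\[
\frac{W'}a\le CW\frac{\lr{x}}\tau\le CW\Big(\frac{\lr{x}}\tau\Big)^{\frac{N-1}2}=C\lr{x}^{N-1}Wbk .
\]
Finally, $a$ is bounded, $\alpha\le C/\tau$ and $\tau^{-2}\le Cb$. Hence
\[
(|W''|+aW')^2\le CW^2\big(\tau^{-4}+\tau^{-2}(a-\alpha)\big)\le CWbB\le CkB .\qedhere
\]
\end{proof}

\section{Weighted energy estimates}\label{sec:en}
Let $W$ be given by Lemma \ref{lem:W}. Let $U$ be a smooth solution on $[0,T]$ with data supported in $\overline{B(0,R_0)}$, and put $\ep=\|U(0)\|_{H^9}$. By Proposition \ref{prop:local}, $U$ is supported in $\{|x|\le\tau\}$. In this section $\sup$ is taken over $t\in[0,T]$, and $\iint$ is the integral over $\R^N\times(0,T)$. Define
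\[
X(T)=\sup W\big\||U|_8+|\nabla U|_8\big\|^2
+\iint\Big(B|m|_8^2+B|\nabla m|_8^2+k|\nabla\sigma|_8^2+Wb|\sigma|_8^2\Big).
\]

\begin{proposition}\label{prop:energy}
There exist $\delta_0>0$ and $C_0>0$, independent of $T$, such that $X(T)\le\delta_0$ implies
\[
X(T)\le C_0\big(\ep^2+X(T)^{3/2}\big).
\]
\end{proposition}

We write $X=X(T)$. We take $\delta_0\le1$ so small that, by \eqref{sob}, Lemma \ref{lem:Q} applies and $\frac12I\le S(U)\le2I$. Since $k\le CB$, we have $\iint k(|U|_8^\sharp)^2\le CX$. Multiplication of \eqref{Q2} by $W^{1/4}$ gives
\[
\big\|\lr{x}^{\frac{N-1}2}k^{\frac12}Q\big\|\le C\big\||U|_8\big\|\,\big\|k^{\frac12}|U|_8^\sharp\big\| .
\]
Combining this with the identity $W^2/k=W\lr{x}^{N-1}k$, with {\bf (W4)} and with the Schwarz inequality, we obtain
\begin{equation}\label{NL}
\iint\frac{W^2}kQ^2\le CX^2,\qquad
\iint WQ|U|_8^\sharp\le CX^{3/2},\qquad
\int_0^T\Big\|\Big(\frac{W'}a\Big)^{\frac12}Q\Big\|\,dt\le CX .
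\end{equation}
We also note that, by {\bf (W3)}, every $f$ supported in $\{|x|\le\tau\}$ satisfies
\begin{equation}\label{B}
\iint B|f|^2\le C\iint W(a-\alpha)|f|^2+C\sup W\|f\|^2 .
\end{equation}

\subsection{Estimates without spatial derivatives}

\begin{lemma}\label{lem:zero}
Let $|\nu|\le8$ and $(s,v)=\Omega^\nu U$. Then
\[
\sup W\big(\|s\|^2+\|v\|^2\big)+\iint\big(B|v|^2+Wb|s|^2\big)\le C(\ep^2+X^{3/2}).
\]
\end{lemma}
\begin{proof}
We have $\pa_ts+Lv=0$ and $\pa_tv+L's+av=h$, where $h=\Omega^\nu g$ satisfies $|h|\le CQ$. Since $W'=\alpha W$, the energy identity can be written as
\begin{multline}\label{e1}
\frac d{dt}\Big[W\big(\|s\|^2+\|v\|^2\big)\Big]+2W\int(a-\alpha)|v|^2\,dx\\
=W'\big(\|s\|^2-\|v\|^2\big)+2W\int h\cdot v\,dx .
\end{multline}

Choose $\xi_0$ with $L\xi_0=-s(0)$ as follows. For \eqref{Q}, take $\xi_0=\Omega^\nu w_0$. For \eqref{E}, take $\xi_0=-\nabla\Delta^{-1}s(0)$, defined by the Newton potential, so that $|\xi_0|\le C\ep\lr{x}^{1-N}$. In both cases $\int a|\xi_0|^2\,dx\le C\ep^2$; for $N=2$ we use here $\int_1^\infty a(r)r^{-1}dr<\infty$. If $N=3$, we also have $\|\xi_0\|\le C\ep$.

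Put $\xi(t)=\xi_0+\int_0^tv\,dt'$. Then $L\xi=-s$, and multiplying the equation for $v$ by $\xi$ gives
\begin{equation}\label{e2}
\frac d{dt}\int\Big(v\cdot\xi+\frac a2|\xi|^2\Big)dx=\|v\|^2-\|s\|^2+\int h\cdot\xi\,dx .
\end{equation}
We introduce the functional
\[
E^\sharp=W\big(\|s\|^2+\|v\|^2\big)+W'\int\Big(v\cdot\xi+\frac a2|\xi|^2\Big)dx-\frac{W''}2\|\xi\|^2 .
\]
For $N=2$ the terms containing $W''$ or $W'''$ are omitted, here and below. From \eqref{e1}, \eqref{e2} and $\frac d{dt}\|\xi\|^2=2\int v\cdot\xi\,dx$ we obtain
\begin{multline}\label{e3}
\frac{dE^\sharp}{dt}+2W\int(a-\alpha)|v|^2\,dx\\
=\frac{W''}2\int a|\xi|^2\,dx-\frac{W'''}2\|\xi\|^2+\int h\cdot(2Wv+W'\xi)\,dx .
\end{multline}
The first two terms on the right are nonpositive by {\bf (W1)}. Since $\alpha\le a$ on the support of $v$, we have $W'|v\cdot\xi|\le\frac34W|v|^2+\frac13W'a|\xi|^2$, and hence
\[
E^\sharp\ge\frac W4\big(\|s\|^2+\|v\|^2\big)+\frac{W'}6\int a|\xi|^2\,dx .
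\]
Moreover $E^\sharp(0)\le C\ep^2$. By \eqref{NL},
\begin{equation}\label{e4}
\iint W|h||v|\le CX^{3/2},\qquad \iint W'|h||\xi|\le CX\big(\sup E^\sharp\big)^{1/2}.
\end{equation}
Integrating \eqref{e3} and using the Young inequality, $X\le1$ and \eqref{B}, we arrive at
\[
\sup E^\sharp+\iint B|v|^2\le C(\ep^2+X^{3/2}).
\]

It remains to estimate $\iint Wb|s|^2$. If $N=3$, it is at most $C\sup E^\sharp$ because $b$ is integrable. If $N=2$, then $Wb=W'=1$, and integration of \eqref{e2} yields
\[
\iint|s|^2\le\iint B|v|^2+C\sup E^\sharp+\iint|h||\xi| .
\]
Together with \eqref{e4}, this proves the lemma.
\end{proof}

\subsection{Estimates for spatial derivatives}

\begin{lemma}\label{lem:one}
Let $|\mu|+|\nu|\le8$, $(s,v)=\pa^\mu\Omega^\nu U$ and $M=\sum_{|\mu'|\le|\mu|}|\pa^{\mu'}\Omega^\nu m|$. Put
\begin{align*}
I&=\sup W\big(\|\nabla s\|^2+\|\nabla v\|^2\big)+\iint\big(B|\nabla v|^2+k|\nabla s|^2\big),\\
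J&=\ep^2+X^{3/2}+\sup W\|M\|^2+\iint BM^2 .
\end{align*}
Then $I\le CJ$.
\end{lemma}
\begin{proof}
By \eqref{A} and \eqref{Q1}, we have $\pa_ts+Lv=0$ and $\pa_tv+L's=f$ with $|f|\le C(aM+Q)$. For any $C^1$ function $\chi(x,t)$, integration by parts gives
\begin{multline}\label{cross}
\frac d{dt}\int\chi\,v\cdot L's\,dx+\int\chi\big(|L's|^2-|Lv|^2\big)\,dx\\
=\int(\pa_t\chi\,v+\chi f)\cdot L's\,dx+\int([L,\chi]v)\cdot Lv\,dx ,
\end{multline}
where $|[L,\chi]v|\le|\nabla\chi||v|$. We put
\[
I_0=\sup W\big(\|\nabla s\|^2+\|\nabla v\|^2\big)+\iint W(a-\alpha)|\nabla v|^2 .
\]

{\bf Step 1 (the choice $\chi=k$).} We have $|\pa_tk|+|\nabla k|\le Ck$, $k\le CW$ and $k\le CB$. Hence \eqref{cross} and the Young inequality yield
\[
\iint k|L's|^2\le C\sup W\big(\|M\|^2+\|\nabla s\|^2\big)+C\iint\Big(BM^2+B|\nabla v|^2+\frac{W^2}kQ^2\Big).
\]
By \eqref{ell}, \eqref{NL} and \eqref{B}, it follows that
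\begin{equation}\label{s1}
I\le C(I_0+J).
\end{equation}

{\bf Step 2 (the choice $\chi=W'$).} Now $[L,\chi]=0$. The first two relations in \eqref{ell} and the last inequality in {\bf (W4)} give
\begin{multline}\label{s2}
W'\big(\|\nabla s\|^2-\|\nabla v\|^2\big)\le-\frac d{dt}\Big[W'\int v\cdot L's\,dx\Big]\\
+C\int\big((kB)^{1/2}M+WQ\big)|\nabla s|\,dx .
\end{multline}

{\bf Step 3 (the energy identity).} Let $Y_i=\pa_i(s,v)$. By \eqref{A} and \eqref{Q1},
\[
\pa_tY_i+\sum_jA_j(U)\pa_jY_i+a(0,\pa_iv)=(0,R_i),\qquad |R_i|\le C\Big(\frac{a}{\lr{x}}M+Q\Big).
\]
We multiply this by $2WS(U)Y_i$, integrate, and sum over $i$. Note that $|S(U)-I|\le C|U|$ and, by \eqref{sys},
\[
|\pa_tS(U)|+\sum_j|\pa_j(SA_j)(U)|\le C|U|_1 .
\]
Moreover, $|U|_1(|Y_i|+M)\le CQ$, $|Y_i|\le|U|_8^\sharp$, $W'\le CW$ and $Wa/\lr{x}\le CB$. Therefore
\begin{multline*}
\frac d{dt}\Big[W\sum_i\int S(U)Y_i\cdot Y_i\,dx\Big]+2W\int(a-\alpha)|\nabla v|^2\,dx\\
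\le W'\big(\|\nabla s\|^2-\|\nabla v\|^2\big)+C\int\big(BM|\nabla v|+WQ|U|_8^\sharp\big)\,dx .
\end{multline*}
Insert \eqref{s2} and integrate in time. The cubic terms are controlled by \eqref{NL}. The boundary terms from \eqref{s2} and the two terms containing $M$ are at most $C(IJ)^{1/2}$ by the Schwarz inequality. Thus
\[
I_0\le CJ+C(IJ)^{1/2}.
\]
Since $I$ is finite, this inequality and \eqref{s1} imply $I\le CJ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Fix $\nu$ with $|\nu|\le8$. We show by induction on $n=|\mu|\le8-|\nu|$ that $I,J\le C(\ep^2+X^{3/2})$. For $n=0$, Lemma \ref{lem:zero} bounds $J$. For every $n$, Lemma \ref{lem:one} bounds $I$ in terms of $J$. The quantities $I$ and $J$ of order $n$ in turn bound $J$ of order $n+1$. This completes the induction.

These estimates and Lemma \ref{lem:zero} cover all terms in $X$. For the terms $Wb|\pa^\mu\Omega^\nu\sigma|^2$ with $\mu\ne0$, we use $Wb\le Ck$.
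\end{proof}

\section{Global existence}\label{sec:ge}

\begin{proof}[Proof of Theorem \ref{thm:2} and of {\bf (i)}$\Rightarrow${\bf (ii)}, {\bf (iii)} in Theorem \ref{thm:3}]
Fix $R_0$ and let $U$ be the local solution given by Proposition \ref{prop:local}. The function $X(T)$ is continuous, and $X(0)\le C_1\ep^2$ because the data are supported in $\overline{B(0,R_0)}$.

Put $C_2=4\max\{C_0,C_1\}$. Choose $\ep_0$ so small that $C_2\ep_0^2\le\delta_0$ and $C_0(C_2\ep_0^2)^{1/2}\le\frac12$. If $\ep\le\ep_0$ and $X(T)\le C_2\ep^2$, then Proposition \ref{prop:energy} gives
\[
X(T)\le2C_0\ep^2\le\tfrac12C_2\ep^2 .
\]
By continuity, $X(T)\le C_2\ep^2$ on the whole interval of existence. In particular,
\[
\|U(t)\|_{H^9}^2\le\frac{C\ep^2}{W(T_0+t)} .
\]
After decreasing $\ep_0$ once more, Proposition \ref{prop:local} shows that the solution is global.
\end{proof}

\section{Small data blowup}\label{sec:bu}
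In this section we assume the hypotheses of Proposition \ref{prop:blowup}. We set $(a_1,a_2)=(a,0)$ for \eqref{E} and $(a_1,a_2)=(0,a)$ for \eqref{Q}.

\begin{lemma}\label{lem:test}
There exist $\phi,\psi\in C^1([0,\infty))$ with $\phi(0)=1$, $\psi(0)=0$ and
\[
\phi'=(1+a_1)\psi,\qquad \psi'+\frac{N-1}r\psi=(1+a_2)\phi .
\]
They satisfy $0\le\psi\le C\phi$ and $1\le\phi\le C\lr{r}^{-\frac{N-1}2}e^{r+A(r)/2}$. If $a_2=0$, then $\psi'\ge\phi/N$.
\end{lemma}
\begin{proof}
The system is equivalent to the Volterra equations
\[
\phi(r)=1+\int_0^r(1+a_1)\psi\,ds,\qquad \psi(r)=r^{1-N}\int_0^r(1+a_2)\phi\,s^{N-1}\,ds .
\]
Iteration gives a solution with $\psi\ge0$ and $\phi$ nondecreasing. If $a_2=0$, then $\psi\le r\phi/N$, and hence $\psi'\ge\phi/N$.

Put $y=\phi+\psi$ and $d=\phi-\psi$. For $r\ge2$ we have $y'\ge y-\psi\ge0$. Since $ra(r)$ is bounded, we also have
\[
d'=-d+O\Big(\frac yr\Big),\qquad
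y'=\Big(1+\frac a2-\frac{N-1}{2r}\Big)y+O\Big(\frac{|d|}r\Big).
\]
The first relation and the monotonicity of $y$ give $|d|\le Cy/r$, and therefore $\psi\le C\phi$. The second then gives $(\log y)'=1+\frac a2-\frac{N-1}{2r}+O(r^{-2})$. Integration proves the upper bound for $\phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
Suppose that a global classical solution exists, and let the data be supported in $\overline{B(0,R_0)}$ with $R_0\ge1$. Put $\omega=x/|x|$, $\Phi=e^{-t}\phi(|x|)$ and $\Psi=e^{-t}\psi(|x|)\omega$. Both functions are of class $C^1$, and
\[
\nabla\Phi=(1+a_1)\Psi,\qquad \dv\Psi=(1+a_2)\Phi .
\]
By Lemma \ref{lem:test}, for a suitable constant $C$,
\[
\int_{|x|\le R_0+t}\Phi\,dx\le H(t):=C(R_0+t)^{\frac{N-1}2}e^{A(R_0+t)/2}.
\]
We have $H'/H\to0$ as $t\to\infty$, and $\int_0^\infty H^{-1}dt=\infty$ by \eqref{div}.

{\bf Step 1 (an increasing functional).} We construct a function $F(t)$ with $F(0)>0$ and a function $z\ge0$ supported in $\{|x|\le R_0+t\}$ such that
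\begin{equation}\label{F}
F\le C_3\int z\Phi\,dx,\qquad F'\ge c\int j(z)\Phi\,dx ,
\end{equation}
where $j(z)=\min\{z^2,z^\kappa\}$ for some $\kappa\in(1,2]$.

In case {\bf (a)}, let $F=\int(\sigma\Phi+m\cdot\Psi)\,dx$, $z=|\sigma|+|m\cdot\omega|$ and $q=P(\rho)-P(1)-\sigma$. Then $F(0)>0$, and the first inequality in \eqref{F} holds. When we differentiate $F$, the linear terms cancel. Since
\[
\nabla\Psi=e^{-t}\Big(\psi'\,\omega\otimes\omega+\frac\psi r(I-\omega\otimes\omega)\Big),
\]
we obtain
\[
F'=\int\Big(\frac{m\otimes m}\rho:\nabla\Psi+q\Phi\Big)dx\ge\int\Big(\frac{(m\cdot\omega)^2}{N\rho}+q\Big)\Phi\,dx .
\]
For $\rho\le2$ we have $q\ge c\sigma^2$, so the last bracket is at least $cz^2$. For $\rho\ge2$ we have $q\ge c\rho^\gamma$. By the Young inequality the bracket is then at least $cz^\kappa$ with $\kappa=\frac{2\gamma}{\gamma+1}$. This proves \eqref{F}.

In case {\bf (b)}, the equation reads
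\[
\pa_t(m-|U|^2)+\dv\sigma+am=0,\qquad \pa_t\sigma+\nabla m=0 .
\]
Let $F=\int\big((m-|U|^2)\Phi+\sigma\cdot\Psi\big)dx$. Then $F(0)=\int(w_1-w_1^2)\phi\,dx>0$ and $F'=\int|U|^2\Phi\,dx$. Hence \eqref{F} holds with $z=|U|$ and $\kappa=2$.

{\bf Step 2 (the differential inequality).} By \eqref{F}, $F$ stays positive. Put $\eta=F/(2C_3H)$. Since $j(z)/z$ is nondecreasing, we have $z\le\eta+\eta j(z)/j(\eta)$. Inserting this into \eqref{F} on the ball $\{|x|\le R_0+t\}$, we get $F\le\frac12F+C\eta F'/j(\eta)$. Therefore, for some $c_1>0$,
\[
F'\ge cHj(\eta),\qquad \eta'\ge c_1j(\eta)-\frac{H'}H\eta .
\]
Choose $t_1$ such that $H'/H\le c_1/2$ for $t\ge t_1$. If $\eta\le1$ for all $t\ge t_1$, then $F'\ge cF^2/H$ on $[t_1,\infty)$. This is impossible because $\int^\infty H^{-1}dt=\infty$. Hence $\eta(t_2)>1$ for some $t_2\ge t_1$. From then on $\eta'\ge\frac{c_1}2\eta^\kappa$, so $\eta$ becomes infinite in finite time. This contradiction proves the proposition.
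\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:3}]
Suppose that {\bf (i)} fails. The monotone function $ra(r)$ must tend to $0$, since otherwise the integral in {\bf (i)} would converge. Hence Proposition \ref{prop:blowup} applies. Its data can be taken arbitrarily small in $H^9$ with a fixed support, so both {\bf (ii)} and {\bf (iii)} fail.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AMW} E. Adamson, J. Metcalfe, C. Wang, The Strauss conjecture for the wave equation with critical damping, arXiv:2610.14610.
\bibitem{GLYZ} J. Geng, N.-A. Lai, M. Yuen, J. Zhou, Blow-up for compressible Euler system with space-dependent damping in 1-D, Adv. Nonlinear Anal. {\bf 12} (2023).
\bibitem{HWY} F. Hou, I. Witt, H. Yin, Global existence and blowup of smooth solutions of 3-D potential equations with time-dependent damping, Pacific J. Math. {\bf 292} (2018), 389--426.
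\bibitem{HY} F. Hou, H. Yin, On the global existence and blowup of smooth solutions to the multi-dimensional compressible Euler equations with time-depending damping, Nonlinearity {\bf 30} (2017), 2485--2517.
\bibitem{IkSo} M. Ikeda, M. Sobajima, Life-span of blowup solutions to semilinear wave equation with space-dependent critical damping, Funkcial. Ekvac. {\bf 64} (2021), 137--162.
\bibitem{IM} R. Ikehata, T. Matsuyama, $L^2$-behaviour of solutions to the linear heat and wave equations in exterior domains, Sci. Math. Jpn. {\bf 55} (2002), 33--42.
\bibitem{ITY} R. Ikehata, G. Todorova, B. Yordanov, Optimal decay rate of the energy for wave equations with critical potential, J. Math. Soc. Japan {\bf 65} (2013), 183--236.
\bibitem{John} F. John, Blow-up for quasilinear wave equations in three space dimensions, Comm. Pure Appl. Math. {\bf 34} (1981), 29--51.
\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. {\bf 58} (1975), 181--205.
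\bibitem{KSS} M. Keel, H. F. Smith, C. D. Sogge, Almost global existence for quasilinear wave equations in three space dimensions, J. Amer. Math. Soc. {\bf 17} (2004), 109--153.
\bibitem{Kl} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, Comm. Pure Appl. Math. {\bf 38} (1985), 321--332.
\bibitem{LS} N.-A. Lai, N. M. Schiavone, Lifespan estimates for the compressible Euler equations with damping via Orlicz spaces techniques, J. Evol. Equ. {\bf 23} (2023).
\bibitem{Majda} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem{Ram} M. A. Rammaha, Formation of singularities in compressible fluids in two-space dimensions, Proc. Amer. Math. Soc. {\bf 107} (1989), 705--714.
\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. {\bf 14} (1985), 249--275.
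\bibitem{Sid} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids, Comm. Math. Phys. {\bf 101} (1985), 475--485.
\bibitem{STW} T. C. Sideris, B. Thomases, D. Wang, Long time behavior of solutions to the 3D compressible Euler equations with damping, Comm. Partial Differential Equations {\bf 28} (2003), 795--816.
\bibitem{Sob} M. Sobajima, On global existence for semilinear wave equations with space-dependent critical damping, J. Math. Soc. Japan {\bf 75} (2023), 603--627.
\bibitem{Stein} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{Sug} Y. Sugiyama, Singularity formation for the 1D compressible Euler equations with variable damping coefficient, Nonlinear Anal. {\bf 170} (2018), 70--87.
\bibitem{WY} W. Wang, T. Yang, The pointwise estimates of solutions for Euler equations with damping in multi-dimensions, J. Differential Equations {\bf 173} (2001), 410--450.
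\bibitem{YZ} B. Yordanov, Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, J. Funct. Anal. {\bf 231} (2006), 361--374.
\end{thebibliography}

\end{document}
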